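# Provable Unsupervised Detection of a Spectral Transition on Small-World Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemirovsky, Shir, Rosa and Kagalovsky reported that a Self-Organizing Map (SOM), fed with raw Hamiltonian matrices, responds to the onset of chaos for random hopping on Watts–Strogatz graphs. They conjectured that the crossover becomes a true transition, and asked whether the network senses the spectrum or the graph. We construct an unsupervised detector that depends on the spectrum alone, needs no diagonalization, and uses $O(N\log^2N)$ operations on $N$ sites. It estimates the level compressibility $\chi$ with a proven error bound. We prove that $\chi$ has the Poisson value 1 at small rewiring probability, for every mean degree $2k\ge4$. For every large fixed $k$, it has the random-matrix value 0 on an interval of large rewiring probabilities. For these $k$ the model therefore has two distinct phases, and the detector separates them. We also show that the SOM response is reproduced exactly by Hamiltonians that are chaotic at every rewiring probability.

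## I. Introduction

Quantum chaos is recognized through correlations between energy levels. Chaotic systems are expected to follow random matrix theory [1], while integrable systems have independent levels [2]. In disordered systems the same distinction separates extended from localized states. Testing it usually requires diagonalization.

Reference [3] proposed a way around this cost. Its authors studied Gaussian random hopping on a Watts–Strogatz graph with rewiring probability $p$. They found numerically that the gap ratio crosses from its Poisson to its GUE value as $p$ grows, and that an SOM trained on matrix entries responds in a similar range of $p$. Two questions remained open: whether a transition survives as $N\to\infty$, and whether the SOM measures it.

Localization transitions on small-world networks have long been studied numerically [4]. Metz and Pérez Castillo [5] used the infinite-size level compressibility to locate the phases of the Anderson model on random regular graphs, by solving replica equations numerically. We adopt a smoothed form of their order parameter. For Watts–Strogatz graphs, the rigorous results we know concern the local limit [6] and the global density of states [7]. For random regular graphs, recent preprints establish a mobility edge [8] and bulk universality, including at weak diagonal disorder [9]. They do not cover the present model, which has short loops, long one-dimensional stretches and strong off-diagonal disorder.

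Here we prove that the transition exists for large fixed degree (Theorem 1), that the SOM response cannot certify it (Proposition 2), and that a different unsupervised method detects it in nearly linear time (Theorem 3).

We build on the fractional moment method [10], Minami's determinant estimate [11], stability arguments for extended states on trees [12], and stochastic trace estimation [13]. Spectral averaging for random hopping away from zero energy goes back to Ref. [14]. Rotational invariance as an obstruction to learning was used by Ng [15].

Section II defines the order parameter and Section III the model. Section IV proves the transition, Section V treats its detection, and Section VI states what remains open.

## II. Quantum chaos and level compressibility

Fix a compact energy interval $I\subset(0,2)$ of positive length. Let $z=E+i\eta$ with $E\in I$, and let $G=(H-z)^{-1}$. Brackets $\langle\cdot\rangle$, variances and covariances refer to the hopping weights on a fixed graph, and $\mathbb E$ also averages over the graph. Define

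$$
V_N=\frac1{N|I|}\int_I \operatorname{Var}(\operatorname{Tr}G)\,dE,\qquad
S_N=\frac1{N|I|}\int_I\langle\operatorname{Tr}GG^*\rangle\,dE,\qquad
\chi_N(\eta)=\frac{V_N}{S_N}. \tag{1}
$$

This is the ratio of number variance to mean level count, with a smooth window of width $\eta$. A Poisson process gives 1 at every scale. GUE levels of mean spacing $\Delta$ give $(1-e^{-x})/x$ with $x=4\pi\eta/\Delta$, which tends to 0 for $\eta\gg\Delta$. We call a spectrum with vanishing compressibility *rigid*. No unfolding is needed.

## III. Weighted small-world graphs as single-particle Hamiltonians

Each site $a$ of a ring of $N$ sites owns $k\ge2$ *slots*. Independently, slot $j\in\{1,\dots,k\}$ becomes a ring edge to $a+j$ with probability $1-p$, or a shortcut to a uniformly random site with probability $p$. The Hamiltonian is

$$
H=\sum_{e=(u,v)} i\,w_e\big(|u\rangle\langle v|-|v\rangle\langle u|\big), \tag{2}
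$$

where $u$ owns $e$ and the $w_e$ are independent centered Gaussians of variance $\sigma^2=1/(2k)$.

This is the model of Ref. [3], whose simulations have $k=2$, in the graph convention of Ref. [6]. We allow loops and repeated edges, do not condition on connectivity, and drop a factor $(N-1)/N$ from the variance. The infinite-size compressibility depends only on the local limit of the graph.

Let $d_a\ge1$ be the degree of $a$, let $h_a$ be the $a$-th column of $H$, and let $G^{(R)}$ be the resolvent with the sites in $R$ deleted. A prime on a resolvent denotes $\partial_z$. We use the standard identities

$$
\frac1{G_{aa}}=-z-h_a^*G^{(a)}h_a,\qquad G_{ab}G_{ba}=G_{aa}\big(G_{bb}-G^{(a)}_{bb}\big), \tag{3}
$$

$$
\operatorname{Tr}G-\operatorname{Tr}G^{(a)}=\frac{G'_{aa}}{G_{aa}},\qquad \Big|\frac{G'_{aa}}{G_{aa}}\Big|\le\frac1\eta . \tag{4}
$$

The bound follows from $GG^*=\operatorname{Im}G/\eta$. We also use the Gaussian covariance formula

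$$
\operatorname{Cov}(F_1,F_2)=\sigma^2\sum_e\int_0^1\big\langle\partial_eF_1(w)\,\overline{\partial_eF_2(w^t)}\big\rangle\,dt, \tag{5}
$$

where $w^t=tw+\sqrt{1-t^2}\,\tilde w$ and $\tilde w$ is an independent copy of $w$. Unless stated otherwise, constants $c,C$ depend only on $k$ and $I$.

### The infinite-size limit

By Ref. [6], the graph converges locally in probability to the following rooted graph, the *full fuzz*. Start from $\mathbb Z$ with $k$ slots per site. Each slot is rewired with probability $p$, and then leads to the root of an independent full fuzz. Each site also receives a Poisson$(kp)$ number of shortcuts from roots of independent *reduced* fuzzes. A reduced fuzz is a full fuzz with one uniformly chosen slot of the root removed.

The limiting operator is almost surely essentially self-adjoint. To see this, let $D$ be the diagonal matrix of absolute row sums at finite $N$. Then $H=D^{1/2}XD^{1/2}$ with $\|X\|\le1$, so $\operatorname{Tr}H^{2n}\le\operatorname{Tr}D^{2n}$. Row sums have exponential tails, so $\mathbb E\|H^n\delta_o\|^2\le(Cn)^{2n}$ at the root $o$ of the limit. The root, and hence every site, is almost surely an analytic vector, and Nelson's theorem applies. Cutting finitely many edges preserves the conclusion.

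Local convergence therefore gives strong resolvent convergence. Site averages of bounded continuous functions of nearby entries of $G$ and $G^2$ converge in probability to their fuzz expectations. This applies to $S_N$. By Eq. (5) it also applies to $V_N$, since $\partial_e\operatorname{Tr}G=i[(G^2)_{uv}-(G^2)_{vu}]$.

There is a set $\Omega_N$ of graphs, with probability tending to one, on which

$$
S_N\ge c/\eta\qquad\text{for all }0<\eta\le1. \tag{6}
$$

Indeed, by local convergence a positive fraction of sites $a$ have a neighbor $b$ with $d_a,d_b\le2k+1$. With probability bounded below, the weight joining them is within $\epsilon$ of the midpoint of $I$, and all other weights at $a,b$ are smaller than $\epsilon$. The dimer then carries an approximate eigenvector with weight $1/2$ at $a$. For small $\epsilon$, the spectral measure at $a$ gives mass at least $1/4$ to $I$. Hence $\int_I\operatorname{Im}G_{aa}\,dE\ge c$, which proves Eq. (6).

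It follows that $\chi_N(\eta)$ converges in probability to a deterministic number $\chi(p,\eta)$.

## IV. Establishing the transition

**Theorem 1.** Let $0<\eta\le1/2$.

**(a)** For every $k\ge2$ there are $p_0>0$ and $C$ such that

$$|\chi(p,\eta)-1|\le C\eta^{1/2}\qquad(0\le p\le p_0).$$

For these $p$, also $\chi_N(\eta_N)\to1$ in probability for every sequence $\eta_N\to0$.

**(b)** There is $k_0$ such that, for every $k\ge k_0$, there are $p_1<1$ and $C$ with

$$\chi(p,\eta)\le C\eta\qquad(p_1\le p\le1).$$

For $k\ge k_0$, the order parameter $\lim_{\eta\to0}\chi$ thus equals 1 on one interval of $p$ and 0 on another. No analytic crossover can connect them. Part (a) includes the scale $\eta_N=1/N$ of individual level spacings.

### A. Averaging over the weights at one site

The model has no random potential, but the length of the weight vector at a site can play the same role. Put

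$$
c_{ab}=\operatorname{Re}\operatorname{Cov}(G_{aa},G_{bb})-\tfrac12\big\langle|G_{ab}|^2+|G_{ba}|^2\big\rangle,
$$

so that

$$
\operatorname{Var}(\operatorname{Tr}G)-\langle\operatorname{Tr}GG^*\rangle=\sum_{a,b}c_{ab}. \tag{7}
$$

**Lemma 1.** On any graph with independent centered Gaussian weights of arbitrary variances,

$$
\langle|G_{ab}|^s\rangle\le C_s(d_ad_b)^{s/2}\qquad(0<s<1,\ \eta>0), \tag{8}
$$

even when only the weights at $a$ and $b$ are averaged. For $\eta\le1/2$,

$$
|c_{ab}|\le C\sqrt{d_ad_b}\,\log^2(1/\eta). \tag{9}
$$

*Proof.* Standardize the weights at $a$, and fix their direction and all other weights. Their squared length $\tau$ is chi-squared, and $\log\tau$ has density at most $C\sqrt{d_a}$. By Eq. (3), $1/G_{aa}=-z-\tau\omega$ with $\omega$ fixed. If $|G_{aa}|>t\ge2/E$, then $|E+\tau\operatorname{Re}\omega|<1/t$. This confines $\log\tau$ to an interval of length at most $4/(Et)$. Thus

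$$
\mathbb P(|G_{aa}|>t)\le C\sqrt{d_a}/t . \tag{10}
$$

For $a\ne b$, let $y$ be the largest of $|G_{aa}|$, $|G_{bb}|$ and $|G^{(a)}_{bb}|$. Positivity of $\operatorname{Im}G$ gives $|G_{ab}-\overline{G_{ba}}|\le2y$. By Eq. (3), $|G_{ab}|^2\le2y^2+2y|G_{ab}|$, so $|G_{ab}|\le3y$. This proves Eq. (8).

Let $F$ be the $2\times2$ block of $G$ on $\{a,b\}$. Direct expansion gives

$$
2\operatorname{Re}\big(G_{aa}\overline{G_{bb}}\big)-|G_{ab}|^2-|G_{ba}|^2=2\operatorname{Re}\det F+4\det\operatorname{Im}F .
$$

Since $\operatorname{Im}F>0$, we have $\det\operatorname{Im}F\le|\det F|=|G_{aa}||G^{(a)}_{bb}|$. By Eq. (10) and $|G_{aa}|\le1/\eta$, the average of $|G_{aa}|$ over the weights at $a$ is at most $C\sqrt{d_a}\log(1/\eta)$. The factor $G_{bb}^{(a)}$ does not involve these weights and is averaged next. The product of means in $c_{ab}$ obeys the same bound, as does $c_{aa}=-|\langle G_{aa}\rangle|^2$. ∎

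### B. The Poisson phase

We first show that a long unrewired stretch acts as a barrier.

**Lemma 2.** For each $\delta>0$ there is $\ell\ge2k$ with the following property. Let a subgraph contain an arc $J$ of at least $\ell$ sites, with all its internal ring edges and no shortcuts. Suppose $J$ is attached to the rest at one end only. If $x$ is one of the $k$ sites at the free end, and $u\notin J$ has degree at most $2k$, then

$$\langle|G_{xu}|^{1/4}\rangle\le\delta .$$

Only the weights touching $J\cup\{u\}$ need to be averaged.

*Proof.* A cut between consecutive sites crosses $\kappa=k(k+1)/2$ edges. Choose $n$ cuts inside $J$ that separate $x$ from $u$ and have disjoint edge sets.

The density of $\mathcal N(0,\sigma^2)$ dominates $\epsilon$ times that of $\mathcal N(0,\epsilon^2\sigma^2)$. We can therefore mark each edge independently with probability $\epsilon$, so that marked weights have the latter law. Call a cut *thin* if all its edges are marked. This has probability $\alpha=\epsilon^\kappa$.

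Conditioned on one specified cut being thin, all weights remain independent centered Gaussians. Let $G^{J'}$ be the resolvent of the part of $J$ on the free side of this cut. Then

$$
G_{xu}=-\sum_{(v,v')\in\text{cut}}G^{J'}_{xv}H_{vv'}G_{v'u}.
$$

Hölder's inequality and Eq. (8) with $s=3/4$ bound the conditional mean of $|G_{xu}|^{1/4}$ by $C\epsilon^{1/4}$. On the event that no cut is thin, use Cauchy–Schwarz and Eq. (8) with $s=1/2$. Altogether,

$$
\langle|G_{xu}|^{1/4}\rangle\le C\big(n\alpha\epsilon^{1/4}+e^{-n\alpha/2}\big).
$$

Take $n=\lceil\alpha^{-1}\log(1/\epsilon)\rceil$ with $\epsilon$ small. ∎

Let the *skeleton* consist of all nearest-neighbor links of the ring together with the shortcuts. Write $\rho$ for its graph distance.

**Lemma 3.** There are $\mu,p_0>0$ such that, for $p\le p_0$, all large $N$, all $\eta>0$ and every site $o$,

$$
\mathbb E\sum_b e^{\mu\rho(o,b)}|G_{ob}|^{1/8}\le C,\qquad
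\mathbb E\,d_o\sum_b e^{-\mu\rho(o,b)/32}\le C. \tag{11}
$$

*Proof.* Divide the ring into cells of length between $2\ell$ and $4\ell$. A cell is *clean* if no shortcut starts or ends in it. Its middle link is then a *gate*. Removing the gates splits the skeleton into *islands*. An edge of $H$ can join different islands only by crossing a gate.

Apply the resolvent identity repeatedly, each time deleting the current island. This writes $G_{ob}$ as a signed sum of products

$$
G^{\Lambda_0}_{ou_0}H_{u_0u_0'}\,G^{\Lambda_1}_{u_0'u_1}H_{u_1u_1'}\cdots G^{\Lambda_r}_{u_{r-1}'b}.
$$

Here $U_0\ni o,\dots,U_r\ni b$ are distinct islands, and $(u_j,u_j')$ crosses a gate from $U_j$ to $U_{j+1}$. The resolvent $G^{\Lambda_j}$ is that of the graph with $U_0,\dots,U_{j-1}$ deleted.

Average the $1/8$ power of the modulus over the weights touching $U_0$, then over the remaining weights touching $U_1$, and so on. At stage $j$, the later factors do not involve the averaged weights. For $0<j<r$, the site $u'_{j-1}$ lies at the free end of a clean half-cell, because $U_{j-1}$ has been deleted. The site $u_j$ lies in another clean cell. By Lemma 2 and Cauchy–Schwarz, this stage contributes at most $C\sqrt\delta$, including the $\kappa$ choices of edge.

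Fix $\delta$, and hence $\ell$, so that $C\sqrt\delta\le e^{-1}$. Use Eq. (8) for the first and last factors. Each admissible sequence of gates is realized by a self-avoiding skeleton path, so

$$
\langle|G_{ob}|^{1/8}\rangle\le C\,d_od_b\sum_{\pi:o\to b}e^{-\mathsf g(\pi)},
$$

where $\pi$ runs over such paths and $\mathsf g(\pi)$ counts gates.

Now average over the graph. Consider paths with $m$ shortcuts and ring arcs of lengths $n_0,\dots,n_m$, and let $n=\sum n_i$. Their expected number is at most $2^{m+1}(2kp)^m$.

Condition on one such path. Let $Z$ count the other shortcuts that touch cells visited by it. This is a sum of independent Bernoulli variables with mean at most $Cp(n+m+1)$. Each shortcut spoils at most two cells, so

$$
\mathsf g(\pi)\ge\frac n{4\ell}-(m+1)-2(m+Z).
$$

Also $d_od_b\le Ce^Z$ and $\mathbb Ee^{3Z}\le e^{Cp(n+m+1)}$. Take $\mu=1/(16\ell)$ and use $\rho(o,b)\le n+m$. For small $p$, the first sum in Eq. (11) is at most

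$$
C\sum_{m\ge0}(Cp)^m\Big(\sum_{n\ge0}e^{-n/(8\ell)}\Big)^{m+1}<\infty .
$$

The same path count bounds the second sum, with $e^{-\mu n/32}$ in place of $e^{-n/(8\ell)}$. Decrease $p_0$ so that this series converges too. ∎

*Proof of Theorem 1(a).* Split Eq. (7) at distance $L=8\mu^{-1}\log(1/\eta)$. For close pairs use Eq. (9), the inequality $2\sqrt{d_ad_b}\le d_a+d_b$, and Eq. (11):

$$
\mathbb E\sum_{\rho(a,b)\le L}|c_{ab}|\le CN\log^2(1/\eta)\,e^{\mu L/32}\le CN\eta^{-1/2}.
$$

For distant pairs, $|G_{ab}|^2\le\eta^{-2}|G_{ab}|^{1/8}$. These terms contribute at most $CN\eta^{-2}e^{-\mu L}\le CN$.

For the distant covariances use Eq. (5). If $e=(u,v)$, then $|\partial_eG_{aa}|\le|G_{au}G_{va}|+|G_{av}G_{ua}|$. Consequently

$$
\sum_a|\partial_eG_{aa}|\le2\eta^{-2},\qquad
|\partial_eG_{aa}|\le\eta^{-2}\big(|G_{au}|^{1/8}+|G_{ua}|^{1/8}\big).
$$

If $\rho(a,b)>L$, one of the two sites is farther than $L/2$ from $u$. Apply the second bound to that site and the first to the other. By Eq. (11), the total is at most $CN\eta^{-4}e^{-\mu L/2}=CN$.

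Thus $\mathbb E|V_N-S_N|\le C\eta^{-1/2}$, uniformly in large $N$. With Eq. (6) this gives

$$\mathbb E\big[\,|\chi_N-1|\,\mathbf 1_{\Omega_N}\big]\le C\eta^{1/2},$$

and both claims follow. ∎

### C. The rigid phase

We now work on the fuzz. In this subsection $C$ depends only on $I$, while $K$ may also depend on $k$. Put $q=1-p$.

Let $g=G_{oo}$. It has two laws, one for the full fuzz and one for the reduced fuzz. We write $\|\cdot\|_r$ for the larger of the two $L^r$ norms, and $[\,\cdot\,]$ for the mean of the two expectations.

Apply the Efron–Stein inequality [16], grouping the weights by owner. With Eq. (4) and local convergence, it gives

$$
\lim_{N\to\infty}V_N\le\sup_{E\in I}\|g'/g\|_2^2\le\sup_{E\in I}\|g'\|_4^2\,\|1/\operatorname{Im}g\|_4^2 . \tag{12}
$$

By Eq. (6), it suffices to bound these two norms uniformly in $\eta$.

Let $m=-1/(z+m)$, with $\operatorname{Im}m>0$, be the semicircle transform. It satisfies $|m|\le1$. Set

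$$
C_0=1+\sup_{E\in I,\ \eta>0}|1-m^2|^{-1}<\infty,\qquad\delta=\frac1{2C_0},\qquad\eta_0=\frac2\delta .
$$

Let $b>0$ be the infimum of $\operatorname{Im}m$ over $E\in I$ and $0<\eta\le\eta_0$. We will propagate the bounds

$$
\|g-m\|_{16}\le\delta,\qquad\|1/\operatorname{Im}g\|_4\le A \tag{13}
$$

from $\eta_0$ down to zero. They hold at $\eta_0$ for some $A\ge8/b$ depending only on $I$. Indeed, there $|g-m|\le2/\eta_0$ and $1/\operatorname{Im}g\le(|z|+\|h_o\|^2/\eta_0)^2/\eta_0$.

Let $\mathcal C$ be the cluster of sites joined to $o$ by ring edges. Counting spanning trees gives

$$\mathbb P(|\mathcal C|\ge n)\le(2ekq)^{n-1}. \tag{14}$$

Independent fuzzes, which we call *children*, are attached to $\mathcal C$ by shortcuts. The difficulty for $p<1$ is that rare clusters contain long stretches without shortcuts, which trap the particle. The next lemma controls them.

**Lemma 4.** Assume Eq. (13), $\eta\le\eta_0$ and $k\ge520$. Condition on any configuration of ring edges with $|\mathcal C|=n$. Then the root resolvent satisfies

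$$
\|g\|_{16}+\|1/\operatorname{Im}g\|_4\le K^n,\qquad\|g'\|_4\le K^n(1+\Theta),
$$

where $\Theta$ is the unconditioned norm $\|g'\|_4$.

*Proof.* Take $o\in R\subset\mathcal C$ with $|R|\le3$. Let $h_R$ be the columns of $H$ coupling $R$ to its complement, and put

$$Q=\operatorname{Im}G^{(R)},\qquad B=h_R^*Qh_R.$$

The Schur complement formula gives $-\operatorname{Im}(G_{RR}^{-1})=\eta+B$, so $\|G_{RR}\|\le\|B^{-1}\|$.

Children attached to $R$ contribute separate nonnegative terms to $B$. Form $\tilde B\le B$ by omitting all reduced children of $R$ and at most one specified full child of $R$. We claim that

$$
\mathbb E\|\tilde B^{-1}\|^{16}\le K^n. \tag{15}
$$

*Step 1: disjoint escape paths.* Fix $x\in R$. Start at the endpoint of any slot of $x$, and follow $k$-th slots until a child root is reached. This terminates because $\mathcal C$ is finite. Different slots give disjoint paths, since their ring sites have different residues modulo $k$.

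At most two paths meet $R\setminus\{x\}$, one slot may be missing, and one child may be omitted. We keep $k-4$ unaffected paths, with starting set $S$ and terminal set $T$. A path may consist of a single child root.

*Step 2: a determinant bound.* On $(\mathcal C\setminus R)\cup T$ we have $G^{(R)}=\mathcal M^{-1}$, where $\mathcal M$ has the off-diagonal entries of $H$. Its diagonal entry is $1/g_t$ at $t\in T$. At a cluster site it is $-z-\sum_jw_j^2g_j$, summed over the children of that site outside $T$.

Put $\gamma_t=\operatorname{Im}g_t/|g_t|^2$. The identity $\operatorname{Im}\mathcal M^{-1}=\mathcal M^{-1}(-\operatorname{Im}\mathcal M)(\mathcal M^{-1})^*$ and Jacobi's formula for minors give

$$
\det Q_{SS}\ge\frac{|P|^2}{|\det\mathcal M|^2}\prod_{t\in T}\gamma_t,\qquad P=\det\mathcal M_{T^c,S^c}.
$$

Given the children, $P$ is a polynomial of degree at most two in each weight. If all weights off the paths vanish, $P$ equals, up to a phase, $z^{n'}$ times the product of the path weights, with $n'\le n$. Hence $P$ has a coefficient of modulus at least $K^{-n}$.

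Factoring a one-variable polynomial $f$ of degree at most two gives $\langle|f(w)|^{-1/4}\rangle\le K|f_i|^{-1/4}$ for each nonzero coefficient $f_i$. Apply this one variable at a time. The number of variables is at most $kn$ plus a Poisson$(kpn)$ variable, so $\mathbb E|P|^{-1/4}\le K^n$.

We need three further bounds:

- $\mathbb E|\det\mathcal M|\le K^n$, by bounding the determinant by the product of absolute row sums and using Eq. (13);
- $\mathbb E\prod_t\gamma_t^{-1}\le K$, by independence and Eq. (13);
- $\mathbb E\|Q_{SS}\|^{1/2}\le K$, by Eq. (8).

For $\mathcal D=\det Q_{SS}/\|Q_{SS}\|^4$, Hölder's inequality now gives $\mathbb E\,\mathcal D^{-1/32}\le K^n$.

*Step 3: averaging over the weights at $x$.* We have $1/(\tilde B^{-1})_{xx}=h_x^*Q_xh_x$, with the omitted entries set to zero. Here $Q_x=Q^{1/2}(1-\Pi)Q^{1/2}$, and $\Pi$ projects onto the span of the vectors $Q^{1/2}h_y$, $y\in R\setminus\{x\}$. The matrix $Q_x$ is independent of $h_x$.

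Since $h_x$ is $i$ times a real Gaussian vector, only the entrywise real part of $Q_x$ matters. Anderson's inequality [17] says that translating a symmetric convex set cannot increase its centered Gaussian measure. For an upper bound on negative moments, we may therefore keep only the coordinates in $S$.

The resulting real quadratic form is obtained from the real part of $Q_{SS}$ by subtracting a nonnegative matrix of rank at most four. By concavity of $\log\det$, that real part has determinant at least $\det Q_{SS}$. Interlacing shows that the top $k-8$ eigenvalues of the form have product at least $\mathcal D$. The arithmetic–geometric mean inequality gives

$$
\mathbb E(h_x^*Q_xh_x)^{-16}\le K\,\mathbb E\,\mathcal D^{-16/(k-8)}\le K^n .
$$

Since $\|\tilde B^{-1}\|\le\operatorname{Tr}\tilde B^{-1}$, this proves Eq. (15).

*Step 4: consequences.* Taking $R=\{o\}$ bounds $\|g\|_{16}$.

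For $R=\{o,x,y\}$, the inverse of the $\{x,y\}$ block of $G^{(o)}$ is a principal submatrix of $G_{RR}^{-1}$. Thus $|G^{(o)}_{xy}|\le\|B^{-1}\|$. As $h_o$ is independent of $G^{(o)}$, Eq. (3) gives $\|1/g\|_{16}\le K^n$. For $R=\{o\}$ we have $1/\operatorname{Im}g\le|1/g|^2/B$, which bounds $\|1/\operatorname{Im}g\|_4$.

Finally,

$$
g'=\sum_{x\in\mathcal C}G_{ox}G_{xo}\Big(1+\sum_{j\text{ child of }x}w_j^2g_j'\Big).
$$

Split the inner sum into one term for each full child and one term for all reduced children. Each term has $L^4$ norm at most $K\Theta$ and is independent of a suitable $\tilde B$ with $R=\{o,x\}$. Now use $|G_{ox}G_{xo}|\le\|\tilde B^{-1}\|^2$. ∎

*Proof of Theorem 1(b).* Assume Eq. (13) at some $\eta\le\eta_0$, and let $q\le1/k$. Let $\mathcal E$ be the event $\mathcal C=\{o\}$. By Eq. (14) and Lemma 4, the complement of $\mathcal E$ contributes $o_q(1)$ to the norms of $g$ and $1/\operatorname{Im}g$, and $o_q(1)(1+\Theta)$ to the norm of $g'$. Here $o_q(1)\to0$ as $q\to0$ at fixed $k$, uniformly in $z$.

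On $\mathcal E$,

$$
g=-\frac1{z+\Sigma},\qquad\Sigma=\sum_jw_j^2g_j .
$$

The sum has $k$ or $k-1$ full children and Poisson$(kp)$ reduced children. Split it into two independent halves $\Sigma_1,\Sigma_2$, dividing the full children evenly and thinning the Poisson family. Rosenthal's inequality [16] gives

$$
\|\Sigma_i-\tfrac12[g]\|_{16}\le Ck^{-1/2},\qquad\|\Sigma_i'-\tfrac12[g']\|_4\le Ck^{-1/2}\Theta . \tag{16}
$$

Each half has $r\ge k/3$ full children. With $\Gamma_i=\operatorname{Im}\Sigma_i$, the arithmetic–geometric mean and Jensen inequalities give

$$
\|1/\Gamma_i\|_{16}\le r^{-1}\Big(\mathbb E\,(w_j^2\operatorname{Im}g_j)^{-1/4}\Big)^4\le CA. \tag{17}
$$

Since $|g|\le1/\Gamma_i$ for both $i$, a fluctuation of one half can always be paired with a bound on $g$ from the other, independent half.

*The first bound in Eq. (13).* Put $\alpha=\|g-m\|_{16}$ and $\beta=[g]-m$. On $\mathcal E$,

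$$
g-m=mg(\Sigma-m)=m^2\beta+m(g-m)\beta+mg(\Sigma-[g]).
$$

Equations (16) and (17) yield

$$
\|g-m-m^2\beta\|_{16}\le\alpha^2+\epsilon,\qquad\epsilon=CAk^{-1/2}+o_q(1).
$$

Averaging gives $|1-m^2||\beta|\le\alpha^2+\epsilon$, and hence $\alpha\le C_0(\alpha^2+\epsilon)$. Since $\alpha\le\delta$, we obtain $\alpha\le2C_0\epsilon$.

*The second bound in Eq. (13).* The event $|g-m|>b/2$ has probability at most $(2\alpha/b)^{16}$. On $\mathcal E$ we have $1/\operatorname{Im}g\le|z+\Sigma|^2/\Gamma_1$. Hölder's inequality gives

$$
\|1/\operatorname{Im}g\|_4\le2/b+CA\alpha+o_q(1).
$$

Choose $k$ large and then $q$ small. Both bounds in Eq. (13) then improve by a factor of two. Both norms are continuous in $\eta>0$, the second by Harnack's inequality. So Eq. (13), and with it $\alpha\le2C_0\epsilon$, holds on all of $(0,\eta_0]$.

*The derivative.* On $\mathcal E$ we have $g'=g^2(1+\Sigma')$, so

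$$
g'-m^2(1+[g'])=(g^2-m^2)(1+[g'])+g^2(\Sigma'-[g']).
$$

The same estimates give

$$
\big\|g'-m^2(1+[g'])\big\|_4\le\epsilon_1(1+\Theta),\qquad\epsilon_1=C\alpha+CA^2k^{-1/2}+o_q(1).
$$

Averaging gives $|(1-m^2)(1+[g'])-1|\le\epsilon_1(1+\Theta)$. Therefore

$$\Theta\le C_0+2C_0\epsilon_1(1+\Theta).$$

Our choice of $k$ and $q$ can also ensure $2C_0\epsilon_1\le1/2$. Since $\Theta\le\eta^{-2}$ is finite, we conclude that $\Theta\le2C_0+1$. Equations (12) and (6) give $\chi(p,\eta)\le K\eta$. ∎

## V. Unsupervised detection

### A. What an SOM responds to

The SOM of Ref. [3] treats a matrix as a Euclidean vector. It normalizes the input and selects the nearest prototype as the winner. It then moves the prototypes toward the input by distance-dependent amounts and normalizes them.

Draw one Haar-random orthogonal map $O$ on the vector space of real antisymmetric $N\times N$ matrices, and extend it by the identity on symmetric matrices. Replace every training and test Hamiltonian by $H^O=iO(-iH)$.

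**Proposition 2.** For every $p$, the gap ratios of $H^O$ have exactly the law of those of the antisymmetric Gaussian ensemble. If the initial prototypes are also rotated by $O$, the SOM selects the same winner for every sample as it did on the original data. For isotropic initialization, or initialization from samples, the two families therefore give identically distributed hit counts.

*Proof.* Given $H$, the matrix $O(-iH)$ is uniform on a sphere. It is thus a scalar multiple of an antisymmetric matrix with independent Gaussian entries, and gap ratios are scale invariant. Every SOM step commutes with $O$, so induction over the steps proves the rest. ∎

The antisymmetric Gaussian ensemble has GUE bulk statistics away from zero energy [18]. The rotated family is therefore chaotic for all $p$, yet it produces the same curves of hits against $p$. The SOM responds to Euclidean overlaps between matrices, which for the model (2) come from shared edges. Its response alone cannot establish a spectral transition.

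### B. A two-probe detector

The following procedure uses no labels, no reference Hamiltonians and no knowledge of $p$. Like the gap-ratio analysis of Ref. [3], it uses several weight realizations on one graph.

1. Take two independent realizations $H,\tilde H$ and a uniform energy $E\in I$.
2. Draw independent standard complex Gaussian vectors $u,v,\tilde u,\tilde v$. By solving four linear systems, compute
$$X=u^*Gu-\tilde u^*\tilde G\tilde u,\qquad Y=v^*Gv-\tilde v^*\tilde G\tilde v .$$
3. Repeat independently $M$ times, and return
$$\hat\chi=\frac{2\sum_j\operatorname{Re}(X_j\overline{Y_j})}{\sum_j|X_j-Y_j|^2}.$$

The probe vectors are unitarily invariant, so the law of $\hat\chi$ depends only on the spectra of the samples. Subtracting two realizations removes the mean density of states, and the probe noise supplies the Poisson normalization.

**Theorem 3.** Let $k\ge2$, $p\in[0,1]$ and $\eta,\epsilon,\delta\in(0,1/2]$. For every graph in $\Omega_N$ and every $M\ge C/(\eta^2\epsilon^2\delta)$,

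$$
\mathbb P\big(|\hat\chi-\chi_N|>\epsilon(1+\chi_N)\big)\le\delta .
$$

With these parameters fixed, the cost is $O(N\log^2N)$ arithmetic operations with probability tending to one, and the memory is $O(N)$.

For $k\ge k_0$, one can choose $\eta$ and $M$ independently of $N$ and $p$ so that the test $\hat\chi>1/2$ separates $p\le p_0$ from $p\ge p_1$, with error probability at most $\delta+o(1)$.

*Proof.* In the eigenbasis of $H$, with eigenvalues $\lambda_i$,

$$
u^*Gu-\operatorname{Tr}G=\sum_i\frac{|u_i|^2-1}{\lambda_i-z}.
$$

Given $H$, this has mean zero, variance $\operatorname{Tr}GG^*$, and fourth moment at most $CN^2\eta^{-4}$. Averaging over probes, weights and energy, the mean of $\operatorname{Re}(X\overline Y)$ is $2NV_N$ and the mean of $|X-Y|^2$ is $4NS_N$.

By Eq. (4), changing the weights owned by one site changes $\operatorname{Tr}G$ by at most $2/\eta$. The bounded differences inequality [16] bounds its fourth central moment by $CN^2\eta^{-4}$. The same bound therefore holds for the fourth moments of $X$ and $Y$.

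Both empirical means in $\hat\chi$ thus have standard deviation at most $CN\eta^{-2}M^{-1/2}$. By Eq. (6), this is at most $CNS_N/(\eta\sqrt M)$. Chebyshev's inequality gives the error bound.

To apply $G$, use conjugate gradients on $(H-E)^2+\eta^2$ and multiply by $H-\bar z$. Any fixed inverse-polynomial accuracy in $N$ takes $O(\eta^{-1}(1+\|H\|)\log N)$ products with $H$, each of cost $O(N)$. The row sums have exponential tails, so $\|H\|=O(\log N)$ with probability tending to one.

For the last claim, use Theorem 1 to choose $\eta$ so that $\chi(p,\eta)$ is within $1/8$ of 1 in one phase and of 0 in the other. Then take $\epsilon=1/8$. ∎

## VI. Discussion and conclusions

Reference [3] gave numerical evidence that a spectral transition can be found from the Hamiltonian matrix without supervision or diagonalization. Theorem 3 does this with a proven error bound, a number of samples independent of $N$, and nearly linear cost. For comparison, an SOM with $N$ prototypes of length $N^2$ stores $N^3$ numbers.

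Theorem 1 proves that the two phases exist for large fixed $k$. Proposition 2 bears on the two scenarios raised in Ref. [3]: the SOM signal persists when the spectral transition is removed, as the geometric scenario would predict.

Three limitations remain.

- For the simulated value $k=2$, we prove the accuracy of the detector at every $p$ and the Poisson value at small $p$. We do not prove the rigid phase there.
- Our order parameter is a two-point statistic, and the rigid phase is obtained by taking $N\to\infty$ before $\eta\to0$. We do not prove convergence of the gap ratio or of the full local eigenvalue process. The methods of Ref. [9] may help on the chaotic side.
- We do not locate the transition, or show that there is a single jump between $p_0$ and $p_1$.

Because its cost is nearly linear, the detector offers a way to study the intermediate range numerically, including the proposed value $p\approx0.02$, at sizes beyond full diagonalization.
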